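\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbf{B}}

\begin{document}
\title[$L^p$ Irregularity by a Minimum Principle]{$L^p$ Irregularity of Weighted Bergman Projections by a Minimum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zeytuncu's theorem that, for radial weights vanishing to infinite order on the unit circle, the weighted Bergman projection is $L^p$ bounded only when $p=2$. The proof applies Dostani\'c's moment inequality once, at the minimum of an auxiliary function.
\end{abstract}

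\maketitle

\section{Introduction}

\subsection{Setup and Problem}
A \textit{weight} on the unit disc $\D$ is a non-negative function $\mu$ that is integrable with respect to area measure $dA$. We write $\|\cdot\|_{p,\mu}$ for the norm of $L^p(\D,\mu)$, and $\langle\cdot,\cdot\rangle_\mu$ for the inner product of $L^2(\D,\mu)$. The holomorphic functions in the latter space form the subspace $L^2_a(\D,\mu)$.

As in \cite{Zey13}, weights are always assumed to be \textit{admissible}: point evaluations on $L^2_a(\D,\mu)$ are bounded, uniformly on compact subsets of $\D$. Positive continuous weights have this property. Admissibility makes $L^2_a(\D,\mu)$ closed, and the orthogonal projection onto it is the \textit{weighted Bergman projection} $\B_\mu$. We write $\B$ when $\mu\equiv1$, and $\B_\Omega$ for the unweighted Bergman projection of a domain $\Omega\subset\mathbb{C}^2$.

Throughout, $1<p<\infty$ and $\frac1p+\frac1q=1$. We say that $\B_\mu$ is \textit{bounded on} $L^p(\D,\mu)$ if $\|\B_\mu f\|_{p,\mu}\le C\|f\|_{p,\mu}$ for all $f\in L^2\cap L^p$, and similarly for $\B_\Omega$. The problem is to find the exponents for which this happens. Since orthogonal projections are self-adjoint contractions, $p=2$ is always such an exponent, and the answer is the same for $p$ and $q$.

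\subsection{Background}
The projections for the weights $(1-|z|^2)^\alpha$, $\alpha>-1$, are bounded for every $p$; see \cite{FR74}. Dostani\'c \cite{Dos04} found exponentially decaying weights for which $p=2$ is the only exponent. Zeytuncu \cite[Theorem 1.2]{Zey13} reached the same conclusion for every radial weight $\lambda(z)=\lambda(|z|)$ such that
\begin{enumerate}
\item $\lambda\in C^\infty[0,1]$,
\item $\lambda^{(n)}(1)=0$ for all $n\ge0$,
\item for each $n$, $(-1)^n\lambda^{(n)}\ge0$ on some interval $(a_n,1)$.
\end{enumerate}
His proof integrates the moments of $\lambda$ by parts $n$ times, replaces the result by a log-convex function with the help of (3), and estimates a second logarithmic derivative. A related criterion for smooth weights is in \cite{CP15}.

Dostani\'c also showed that $L^p$ boundedness forces a reverse H\"older inequality for the moments of a radial weight \cite{Dos04,Dos09}; this is \eqref{reverse} below. Pel\'aez and R\"atty\"a \cite{PR21} proved that a doubling condition is sufficient for boundedness, and conjectured that it is necessary when $p\ne2$. Li and Wang \cite{LW26} recently proved this by deducing doubling from \eqref{reverse}. Their result contains Zeytuncu's theorem, without condition (3), and it is the closest work to this note. They show that the negative logarithm of the moment function is concave with derivative tending to zero, express \eqref{reverse} as a bound for its second derivative against a Peano kernel, and sum these kernels over all large frequencies. For the sufficiency of \eqref{reverse} in a two-weight setting, see \cite{RW26}.

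\subsection{Outline and Results}
Our purpose is a simpler proof of the following theorem, given in Section 2.

\begin{theorem}\label{main}
Let $\lambda$ be a radial weight on $\D$ such that, for every positive integer $N$,
\begin{equation}\label{flat}
\lambda(r)=O\big((1-r)^N\big)\quad\text{as }r\to1^-.
\end{equation}
Then $\B_\lambda$ is bounded on $L^p(\D,\lambda)$ if and only if $p=2$.
\end{theorem}

Conditions (1) and (2) imply \eqref{flat} by Taylor's formula, so Theorem \ref{main} contains Zeytuncu's theorem. The statement also follows from \cite{LW26}; our contribution is the argument. It uses \eqref{reverse} at a single frequency, chosen by minimizing an auxiliary function. It requires no derivatives of the weight or of its moments, no log-convexity, and no summation or iteration over scales. Remark \ref{doubling} shows that the same device gives the moment doubling of Li and Wang in a few lines.

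Sections 3 and 4 are not needed for Theorem \ref{main}. They give short proofs of the other three theorems of \cite{Zey13}, with the examples and reductions of that paper. Given $p_0>2$, let $q_0$ be its conjugate exponent and put
\[
a=\frac{2}{p_0-2},\qquad \mu_0(z)=|1-z|^{2a}.
\]
For a positive, bounded, continuous weight $\mu$, consider the bounded domain
\[
\Omega_\mu=\{(z,w)\in\mathbb{C}^2: z\in\D,\ |w|^2<\mu(z)\}.
\]

\begin{theorem}\label{interval}
$\B_{\mu_0}$ is bounded on $L^p(\D,\mu_0)$ if and only if $q_0<p<p_0$.
\end{theorem}

\begin{theorem}\label{domainflat}
If $\lambda$ is a positive continuous radial weight satisfying \eqref{flat}, then the Bergman projection of $\Omega_\lambda$ is bounded on $L^p(\Omega_\lambda)$ if and only if $p=2$.
\end{theorem}

\begin{theorem}\label{domaininterval}
The Bergman projection of $\Omega_{\mu_0}$ is bounded on $L^p(\Omega_{\mu_0})$ if and only if $q_0<p<p_0$.
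\end{theorem}

\section{Proof of Theorem \ref{main}}

We first record the standard examples, which are due to \cite{Dos04} for $\alpha\le1$ and to \cite{Zey13} in general. For them \eqref{flat} is evident.

\begin{corollary}
Let $A\ge0$ and $B,\alpha>0$. For the weight
\[
\lambda(r)=(1-r^2)^A\exp\big(-B(1-r^2)^{-\alpha}\big),
\]
the projection $\B_\lambda$ is unbounded on $L^p(\D,\lambda)$ whenever $p\neq2$.
\end{corollary}

The first two steps below are known; the test functions in Step Two appear, for instance, in \cite[Section 2]{LW26}. Step Three is the new part. The factor $t^x$ used there to make an infimum attained is the familiar penalization from proofs of maximum principles.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\B_\lambda$ is bounded on $L^p(\D,\lambda)$ with norm $C$, where $p\ne2$.

\medskip
\noindent\textit{Step One.} The size of the moments.

The function $\Phi(x)=\int_\D|z|^x\lambda(z)\,dA(z)$, $x\ge0$, is positive, continuous and non-increasing. As $x\to\infty$,
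\begin{align}
x^N\Phi(x)&\to0\quad\text{for every positive integer }N,\label{fast}\\
t^x\Phi(x)&\to\infty\quad\text{for every }t>1.\label{slow}
\end{align}
Indeed, if $\lambda(r)\le c(1-r)^N$ for $r_0<r<1$, then $r\le e^{-(1-r)}$ gives
\[
\Phi(x)\le r_0^x\,\Phi(0)+2\pi c\int_0^\infty e^{-xs}s^N\,ds=O(x^{-N-1}).
\]
For \eqref{slow}, take $1/t<\rho<1$ and use $\Phi(x)\ge\rho^x\int_{\rho<|z|<1}\lambda\,dA$. This integral is positive, since otherwise $\|z^n\|_{2,\lambda}=O(\rho^n)$ and evaluation at a point with $|z|>\rho$ would be unbounded.

\medskip
\noindent\textit{Step Two.} Dostani\'c's inequality.

For an integer $n\ge1$, consider the bounded function $f(z)=z^n|z|^{(q-2)n}$. If $h=\sum h_kz^k\in L^2_a(\D,\lambda)$, integration in polar coordinates gives $\langle f,h\rangle_\lambda=\overline{h_n}\,\Phi(qn)$ and $\langle z^n,h\rangle_\lambda=\overline{h_n}\,\Phi(2n)$. Hence
\[
\B_\lambda f=\frac{\Phi(qn)}{\Phi(2n)}\,z^n.
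\]
Since $\|z^n\|_{p,\lambda}^p=\Phi(pn)$ and $\|f\|_{p,\lambda}^p=\Phi(qn)$, boundedness yields
\begin{equation}\label{reverse}
\Phi(pn)^{1/p}\,\Phi(qn)^{1/q}\le C\,\Phi(2n).
\end{equation}

\medskip
\noindent\textit{Step Three.} The minimum principle.

As $p\ne q$, the weighted arithmetic-geometric mean inequality is strict:
\[
\theta:=\tfrac12\,p^{1/p}q^{1/q}<\tfrac12\Big(\frac pp+\frac qq\Big)=1.
\]
Fix a positive integer $N$ with $C\theta^N<1$. For $t>1$, the function
\[
F_t(x)=x^Nt^x\Phi(x)
\]
attains its minimum over $[1,\infty)$ at some point $x_t$, by \eqref{slow}. For each $y\ge1$ we have $\Phi(x_t)\le F_t(x_t)\le F_t(y)$, so
\[
\limsup_{t\to1^+}\Phi(x_t)\le\inf_{y\ge1}y^N\Phi(y)=0
\]
by \eqref{fast}. Therefore $x_t\to\infty$ as $t\to1^+$.

Write $x=x_t$, and let $n$ be the integer with $x\le2n<x+2$. Using in turn minimality, \eqref{reverse}, and $\Phi(2n)\le\Phi(x)$, we get
\begin{equation}\label{chain}
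\begin{aligned}
F_t(x)&\le F_t(pn)^{1/p}F_t(qn)^{1/q}\\
&=\theta^N(2n)^Nt^{2n}\,\Phi(pn)^{1/p}\Phi(qn)^{1/q}\\
&\le C\theta^NF_t(2n)\\
&\le C\theta^N\Big(1+\frac2x\Big)^Nt^2\,F_t(x).
\end{aligned}
\end{equation}
Divide by $F_t(x)$ and let $t\to1^+$. This gives $1\le C\theta^N$, contrary to the choice of $N$.
\end{proof}

\begin{remark}\label{doubling}
Let $\lambda$ be any radial weight for which $\B_\lambda$ is bounded on $L^p(\D,\lambda)$ with norm $C$, where $p\neq2$. Then \eqref{slow} and \eqref{reverse} still hold. With $N$ as above, choose $X\ge2$ and $t_0>1$ so that $C\theta^N(1+2/X)^Nt_0^2<1$. For $s\ge X$ and $1<t<t_0$, let $x$ minimize $F_t$ over $[s/2,\infty)$. If $x\ge s$, then $pn,qn\ge s/2$, and \eqref{chain} gives a contradiction. Thus $x<s$, and
\[
F_t(2s)\ge F_t(x)\ge(s/2)^N\Phi(s).
\]
Letting $t\to1^+$, we obtain $\Phi(s)\le4^N\Phi(2s)$ for all $s\ge X$. This is the moment form of the doubling condition proved necessary in \cite{LW26}.
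\end{remark}

\section{Proof of Theorem \ref{interval}}

The proof in \cite{Zey13} passes to the half plane and verifies the B\'ekoll\'e--Bonami condition \cite{BB78}. We stay on the disc and prove the required special case of their theorem by Schur's method, as in \cite{FR74}. The following estimate is of a known type; compare \cite{OF96}. Put $K(z,w)=|1-z\overline w|^{-2}$. Constants implied by $\lesssim$ depend only on the exponents involved.

\begin{lemma}\label{integral}
If $0<s<1$ and $0\le\beta<2-s$, then for $z\in\D$,
\[
\int_\D\frac{K(z,w)\,dA(w)}{(1-|w|)^s|1-w|^\beta}\lesssim\frac{1}{(1-|z|)^s|1-z|^\beta}.
\]
\end{lemma}

\begin{proof}
The mean of $K(z,\cdot)$ on the circle $|w|=1-u$ is $(1-|zw|^2)^{-1}$, which is at most $1/\max(u,1-|z|)$. The case $\beta=0$ thus follows from
\[
\int_0^1\frac{u^{-s}\,du}{\max(u,1-|z|)}\le\Big(\frac1{1-s}+\frac1s\Big)(1-|z|)^{-s}.
\]
In general, put $d=|1-z|/2$. The case $\beta=0$ handles the region $|1-w|\ge d$. On the remaining region, $|1-z\overline w|\ge|1-z|-|1-w|\ge d$. For $\rho\le1$, the points of $\D$ with $|1-w|<\rho$ satisfy $1-|w|<\rho$ and $|\arg w|\le\pi\rho/2$, so the integral of $(1-|w|)^{-s}$ over them is $\lesssim\rho^{2-s}$. Splitting dyadically in $|1-w|$, we see that the remaining region contributes
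\[
\lesssim d^{-2}\sum_{k\ge0}(2^{-k}d)^{2-s-\beta}\lesssim d^{-s-\beta}\lesssim(1-|z|)^{-s}|1-z|^{-\beta}.\qedhere
\]
\end{proof}

\begin{proposition}\label{power}
Let $p\ge2$ and $\beta\ge0$. The estimate
\begin{equation}\label{powerestimate}
\int_\D|\B f|^p\,|1-z|^{-\beta}\,dA\lesssim\int_\D|f|^p\,|1-z|^{-\beta}\,dA,\qquad f\in L^2(\D),
\end{equation}
holds if and only if $\beta<2$.
\end{proposition}

\begin{proof}
The indicator function of $\{|z|<1/2\}$ projects to the constant $1/4$, so \eqref{powerestimate} fails for $\beta\ge2$. For $\beta<2$, choose $0<s<\min(1,2-\beta)$. The kernel of $\B$ has modulus $K/\pi$. By H\"older's inequality and Lemma \ref{integral}, applied with the exponents $sq/p<1$ and $0$,
\begin{align*}
|\B f(z)|^p&\le\Big(\int_\D\frac{K(z,w)\,dA(w)}{(1-|w|)^{sq/p}}\Big)^{p/q}\int_\D K(z,w)|f(w)|^p(1-|w|)^s\,dA(w)\\
&\lesssim(1-|z|)^{-s}\int_\D K(z,w)|f(w)|^p(1-|w|)^s\,dA(w).
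\end{align*}
Integrate against $|1-z|^{-\beta}dA(z)$. Since $K$ is symmetric, Tonelli's theorem and Lemma \ref{integral} give \eqref{powerestimate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{interval}]
By duality we may assume $p\ge2$. Let $g(z)=(1-z)^a$ and $\beta=a(p-2)$. Multiplication by $g$ is a unitary map from $L^2(\D,\mu_0)$ to $L^2(\D)$ which identifies the holomorphic subspaces. Hence $g\,\B_{\mu_0}f=\B(gf)$. Moreover,
\[
\|f\|_{p,\mu_0}^p=\int_\D|gf|^p\,|1-z|^{-\beta}\,dA.
\]
So $\B_{\mu_0}$ is bounded on $L^p(\D,\mu_0)$ exactly when \eqref{powerestimate} holds. By Proposition \ref{power} this means $\beta<2$, that is, $p<p_0$.
\end{proof}

\section{Irregular Projections on Hartogs Domains}

The passage from $\D$ to $\Omega_\mu$ is the inflation idea of Forelli and Rudin \cite{FR74}, used as in \cite[Section 4]{Zey13}. It can be carried out without the series expansion of the Bergman kernel.

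\begin{proposition}\label{lift}
Let $\mu$ be a positive, bounded, continuous weight, and let $\Omega=\Omega_\mu$. If $\B_\Omega$ is bounded on $L^p(\Omega)$, then $\B_\mu$ is bounded on $L^p(\D,\mu)$.
\end{proposition}

\begin{proof}
Regard functions on $\D$ as functions on $\Omega$ that do not depend on $w$. Then $\|f\|^p_{L^p(\Omega)}=\pi\|f\|^p_{p,\mu}$, so it suffices to show that $\B_\Omega f=\B_\mu f$ for $f\in L^2(\D,\mu)$. Let $H\in L^2(\Omega)$ be holomorphic. The sub-mean value inequality in $w$ shows that $H(\cdot,0)\in L^2_a(\D,\mu)$, and the mean value property gives
\[
\langle f-\B_\mu f,H\rangle_{L^2(\Omega)}=\pi\langle f-\B_\mu f,H(\cdot,0)\rangle_\mu=0.
\]
Since $\B_\mu f$ is holomorphic and square-integrable on $\Omega$, it equals $\B_\Omega f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{domainflat}]
The weight $\lambda$ is bounded by \eqref{flat} and continuity. Now apply Theorem \ref{main} and Proposition \ref{lift}.
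\end{proof}

\begin{proof}[Proof of Theorem \ref{domaininterval}]
Let $\Omega=\Omega_{\mu_0}$. Theorem \ref{interval} and Proposition \ref{lift} give unboundedness outside $(q_0,p_0)$. By duality it remains to prove boundedness for $2\le p<p_0$. Keep $g(z)=(1-z)^a$ and $\beta=a(p-2)<2$.

The map $(z,u)\mapsto(z,g(z)u)$ is a biholomorphism from $\D^2$ onto $\Omega$ with Jacobian $g$. Hence $UF(z,u)=g(z)F(z,g(z)u)$ defines a unitary map from $L^2(\Omega)$ to $L^2(\D^2)$ satisfying $U\B_\Omega=\B_{\D^2}U$. The same change of variables gives
\[
\|F\|_{L^p(\Omega)}^p=\int_{\D^2}|UF(z,u)|^p\,|1-z|^{-\beta}\,dA(z)\,dA(u).
\]
The operator $\B_{\D^2}$ is the composition of $\B$ acting in $z$ and $\B$ acting in $u$. Applying Proposition \ref{power} with exponent $\beta$ in $z$, and with exponent $0$ in $u$, we obtain $\|\B_\Omega F\|_{L^p(\Omega)}\lesssim\|F\|_{L^p(\Omega)}$.
\end{proof}

\end{document}
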